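\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\va}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\mathbf e}
\newcommand{\Q}{\mathcal Q}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Sharp conditions for finite time singularity of the axisymmetric nematic liquid crystal flow with no-slip boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study axisymmetric solutions without swirl of the simplified nematic liquid crystal flow in dimension three, under the no-slip and strong anchoring conditions. In a periodic pipe with constant anchoring angle $b$, all such solutions blow up in finite time if and only if $|b|>\pi$. In any smooth bounded domain of revolution that meets its axis, every large multiple of a nonzero anchoring angle forces all of them to blow up. For convex domains and positive angles we identify the exact threshold. We also construct, for any given swirl-free initial velocity, null-homotopic directors of arbitrarily small energy that lead to blow-up.
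\end{abstract}

\section{Introduction}

Let $\Omega$ be a three dimensional domain and let $\mu,\lambda,\gamma$ be positive constants. This paper is concerned with Lin's simplification \cite{lin} of the Ericksen--Leslie system,
\begin{equation}\label{lc}
\begin{cases}
u_t+u\cdot\nabla u-\mu\Delta u+\nabla P=-\lambda\nabla\cdot\big(\nabla d\odot\nabla d-\frac12|\nabla d|^2\mathbb I_3\big),\\
\nabla\cdot u=0,\\
d_t+u\cdot\nabla d=\gamma(\Delta d+|\nabla d|^2d).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $P$ and the $\mathbb S^2$-valued director $d$, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. We impose
\begin{equation}\label{ibc}
(u,d)|_{t=0}=(u_0,d_0),\qquad (u,d)|_{\partial\Omega}=(0,d_0).
\end{equation}
The data are always smooth on $\overline\Omega$, with $\nabla\cdot u_0=0$ and $u_0|_{\partial\Omega}=0$. By a solution we mean one that is smooth on $\overline\Omega\times(0,T)$, with $u,d,\nabla d$ continuous up to $t=0$. Solutions exist for a short time and are unique (see \cite{llw} and \cite[Lemma 6.1]{hllw}). We write $T$ for the maximal time. The energy law is
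\begin{equation}\label{energy}
\frac{d}{dt}\,\frac12\int_\Omega(|u|^2+\lambda|\nabla d|^2)\,d\x+\int_\Omega\big(\mu|\nabla u|^2+\lambda\gamma|\Delta d+|\nabla d|^2d|^2\big)\,d\x=0.
\end{equation}

Three groups of results on singularities are relevant here.
\begin{itemize}
\item[1.] For the corotational heat flow of harmonic maps on the disk, Chang--Ding \cite{cd} proved global existence when the initial angle is bounded by $\pi$, and Chang--Ding--Ye \cite{cdy} proved blow-up when the boundary angle exceeds $\pi$. Grotowski \cite{grot} studied the axisymmetric heat flow on the three dimensional ball. For existence and nonexistence of smooth axisymmetric harmonic maps, see Zhang \cite{zhang}, Hardt--Lin--Poon \cite{hlp} and Ding--Wang \cite{dw}.

\item[2.] In dimension two, Lai--Lin--Wang--Wei--Zhou \cite{llwwz} used a gluing method to construct singular solutions of \eqref{lc}--\eqref{ibc} for small coupling $\lambda$.

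\item[3.] In dimension three, Huang--Lin--Liu--Wang \cite{hllw} gave two examples. The first is axisymmetric and lives in a cylinder. Its velocity is the static field $(x,y,-2z)$, and its initial angle is a suitably chosen function of $\sqrt{x^2+y^2}$ that exceeds $\pi$ on the wall. This velocity crosses the boundary, and \cite[Remark 1.2]{hllw} asks whether the energy is dissipated. The second example satisfies \eqref{ibc}, but it needs small energy and a topologically nontrivial $d_0$. Huang--Wang \cite{hw} extended both examples to the system with Leslie stresses, and Gong--Huang--Li \cite{ghl} used the first to prove nonuniqueness.
\end{itemize}
Kortum--Wang \cite{kw} have constructed global axisymmetric weak solutions of \eqref{lc}--\eqref{ibc}. We ask whether the singularity of the first example in \cite{hllw} survives in their setting, where the velocity is unknown and is controlled only by \eqref{energy}. It does, and for all initial data.

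We use cylindrical coordinates $r,z$, with unit vectors $\e^r,\e^3$. Throughout, $\Omega$ is either a smooth bounded domain of revolution that meets the $z$-axis, or a \emph{pipe} $\{r<r_0\}\times(\R/L_0\mathbb Z)$, in which $u,d,P$ are periodic. We call $(u,d)$ \emph{swirl-free} if
\[
u=u^r(r,z)\e^r+u^3(r,z)\e^3,\qquad d=\sin\va(r,z)\,\e^r+\cos\va(r,z)\,\e^3,
\]
with $\va/r$ smooth on $\overline\Omega$. In particular $\va=0$ on the axis. By uniqueness the flow preserves this form. We call $g=\va|_{\partial\Omega}$ the \emph{anchoring angle}. We say that $g$ \emph{forces blow-up} if $T<\infty$ for all swirl-free data with anchoring angle $g$, and all $\mu,\lambda,\gamma>0$.

\begin{theorem}\label{pipe}
Let $\Omega$ be a pipe. If $|g|>\pi$ on $\partial\Omega$, then every swirl-free solution of \eqref{lc}--\eqref{ibc} with anchoring angle $g$ has $T<\infty$, and
\[
\limsup_{t\uparrow T}\|\nabla d(t)\|_{L^\infty(\Omega)}=\infty.
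\]
A constant angle $g\equiv b$ forces blow-up if and only if $|b|>\pi$.
\end{theorem}

The data may be large and may depend on $z$, and the initial angle may change sign. Blow-up of all solutions requires neither this geometry nor a sign condition on $g$.

\begin{theorem}\label{large}
For every $\Omega$ and every anchoring angle $g\not\equiv0$, there is $\beta_0$ such that $\beta g$ forces blow-up for all $\beta\ge\beta_0$.
\end{theorem}

A smooth swirl-free harmonic map with anchoring angle $g$ will be called a \emph{harmonic extension} of $g$. Together with $u=0$ it is a global solution. For positive angles this is the only obstruction to forced blow-up, apart from one borderline value.

\begin{theorem}\label{sharp}
Let $\Omega$ be convex or a pipe, and let $g/r>0$ on $\partial\Omega$. There is $\beta_*=\beta_*(\Omega,g)\in(0,\infty)$ such that
\begin{itemize}
\item[\rm(i)] if $0<\beta<\beta_*$, then $\beta g$ has a harmonic extension;
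\item[\rm(ii)] if $\beta>\beta_*$, then $\beta g$ forces blow-up.
\end{itemize}
For each such $\Omega$, the infimum of $\beta_*(\Omega,g)\max g$ over all such $g$ equals $\pi$.
\end{theorem}

The same mechanism works without help from the boundary.

\begin{theorem}\label{small}
Let $\x_0\in\Omega$ lie on the axis, let $u_0$ be any swirl-free initial velocity, and let $\ve>0$. There is a swirl-free $d_0$, with angle $\va_0\in C_c^\infty(\Omega\cap B_\ve(\x_0))$, such that
\[
0\le\va_0\le\pi+\ve,\qquad \int_\Omega|\nabla d_0|^2\,d\x\le\ve,\qquad T\le\ve.
\]
\end{theorem}

The angles $s\va_0$, $0\le s\le1$, give a homotopy from $\e^3$ to $d_0$ relative to $\partial\Omega$. So these data are outside the scope of \cite[Theorem 1.3]{hllw}.

The subsolutions of \cite{cdy,hllw} need pointwise control of the velocity. We replace them by an integral estimate, based on two observations.
\begin{itemize}
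\item[1)] When $u=0$ and $0\le\va\le\pi$, the quantity $\int r(\pi-\va-\sin\va)\,d\x$ is dissipated, up to boundary terms. Its dissipation is a sum of squares that vanishes on the bubbles $2\arctan(r/c)$.
\item[2)] The contribution of the fluid to this quantity involves only $u^r$. By incompressibility $ru^r$ is a $z$-derivative, and this gains a power of the length scale.
\end{itemize}
The correction $r^{1+\kappa}$ used below comes from \cite{cdy}, and the completion of squares is of Bogomol'nyi type. The iteration is in the spirit of De Giorgi's method and of energy methods for dead cores \cite{ads}. The link between global and stationary solutions in Theorem \ref{sharp} is modelled on the work of Brezis--Cazenave--Martel--Ramiandrisoa \cite{bcmr} on semilinear heat equations.

\begin{remark}{\rm
a) The stress $\nabla d\odot\nabla d-\frac12|\nabla d|^2\mathbb I_3$ has trace $-\frac12|\nabla d|^2$, so it is unbounded in Theorem \ref{pipe}.\\
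b) Where the axis meets $\partial\Omega$, blow-up means $T<\infty$, as in \cite[Theorem 1.3]{hllw}. In that case we do not prove that $\nabla d$ is unbounded.\\
c) We do not decide the case $\beta=\beta_*$. Below the thresholds we assert that some global solution exists, not that all solutions are global.}
\end{remark}

Section 2 contains the weighted inequality behind 1), and Section 3 turns it into a local blow-up criterion. Section 4 treats limits of global solutions. The four theorems are proved in Sections 5--7.

\section{Axisymmetric form of (\ref{lc}) and a weighted inequality}

After rescaling time and velocity we may assume $\gamma=1$. Set
\[
\tau=\tau(\va)=\va_{rr}+\frac{\va_r}r+\va_{zz}-\frac{\sin2\va}{2r^2}.
\]
For swirl-free fields (see \cite[Section 2]{hllw}),
\[
|\nabla d|^2=|\nabla\va|^2+\frac{\sin^2\va}{r^2},\qquad \Delta d+|\nabla d|^2d=\tau\,(\cos\va\,\e^r-\sin\va\,\e^3).
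\]
The right side of \eqref{lc}$_1$ is $-\lambda\tau\nabla\va$, and \eqref{lc}$_3$ becomes
\begin{equation}\label{angle}
\va_t+u\cdot\nabla\va=\tau(\va).
\end{equation}
This equation is invariant under $\va\mapsto-\va$, under $\va\mapsto\va+\pi$, and under parabolic scaling. If $\va_0\ge-N\pi$ for an integer $N\ge0$, then
\begin{equation}\label{lower}
\va\ge-N\pi-\tfrac14
\end{equation}
up to time $T$. Indeed, a first point of equality would lie in $\Omega$ and off the axis, and \eqref{angle} would give $\va_t>0$ there.

From now on, spatial integrals with no measure displayed, and areas $|\cdot|$, refer to $dr\,dz$. The measure $d\x$ and all Lebesgue norms are three dimensional. We write $\operatorname{div}$ for the planar divergence in $(r,z)$.

Fix $\kappa=1/100$. Given $\alpha\in(0,1]$, put
\[
\theta=\alpha r^{1+\kappa},\qquad h=\pi+\theta-\va.
\]
Define $F=F(h)$, $K=K(h)$ and $\Q$ to be zero for $h\le0$, and otherwise by
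\[
\begin{array}{c|c|c|c}
&F&K&\Q\\ \hline
0<h\le\pi& h-\sin h&-\sin h\,(1-\cos h)&\sin h\,\big[r^2h_z^2+(rh_r+\sin h)^2\big]\\
h=\pi+p,\ p>0&\pi+2p+p^2&2p+p^2&2r^2|\nabla h|^2
\end{array}
\]
Then $F$ is convex and $C^{1,1}$, and $\Q\ge F''r^2h_z^2$. When $h$ is bounded above,
\[
F\approx h_+^3,\qquad F'\approx h_+^2,\qquad |K|\le Ch_+^3.
\]
In this section and the next, constants depend only on $\alpha$ and $N$.

\begin{lemma}\label{weighted}
Suppose that $\va$ solves \eqref{angle}, with $u$ swirl-free and divergence free. In any open subset of $\{r>0\}$ where \eqref{lower} holds and $\theta\le\frac14$,
\begin{align}\label{main}
\partial_t(r^2F)+\Q+2\kappa\theta F'\le{}&\operatorname{div}(r^2\nabla F-r^2Fu)-\partial_r(rK)\nonumber\\
&+ru^rF+r^2\theta'u^rF'+C\mathbf 1_{\{\va<-1/4\}}.
\end{align}
\end{lemma}

\pf We have $\Delta\theta=(1+\kappa)^2\theta/r^2$ and $\sin(2\theta-2h)\le2\theta-\sin2h$. Hence
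\begin{equation}\label{heq}
h_t+u\cdot\nabla h\le\tau(h)-2\kappa\theta/r^2+u^r\theta'.
\end{equation}
Multiply by $r^2F'\ge0$. Since $\operatorname{div}(ru)=0$, we have $r^2u\cdot\nabla F=\operatorname{div}(r^2Fu)-ru^rF$. Also
\[
r^2F'\tau(h)=\operatorname{div}(r^2\nabla F)-rF'h_r-r^2F''|\nabla h|^2-F'\sin h\cos h.
\]
For $0<h\le\pi$ we have $K'=F'-2\sin^2h$ and $K=F'\sin h\cos h-\sin^3h$. So the last three terms add up to $-\partial_r(rK)-\Q$.

For $h=\pi+p$ we have $K'=F'$, and they add up to $-\partial_r(rK)-\Q$ plus
\[
K-F'\sin h\cos h=2p+p^2-(1+p)\sin2p\le-p^2+\tfrac43p^3(1+p).
\]
This is nonpositive for $p\le\frac12$. If $p>\frac12$, then $\va<-\frac14$, and it is at most $C$. \qed

\section{A local criterion for finite time singularity}

Let $Z_s(z_0)=\{r<s,\ |z-z_0|<s\}$ and $Z_s=Z_s(0)$, where $s\le1$. Let $I$ be a compact time interval. We call $(u,\va)$ a \emph{local solution} in $Z_s\times I$ if
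\begin{itemize}
\item $u$ is Lipschitz, swirl-free and divergence free on $\{r\le1,\ |z|\le s\}\times I$;
\item $\va$ is a classical solution of \eqref{angle} in $Z_s\times I$ off the axis, and $\va$, $r\nabla\va$, $\va_t$, $\tau$ are bounded.
\end{itemize}
No value of $\va$ is prescribed on the axis, and $u$ need not solve any equation. Solutions of \eqref{lc}--\eqref{ibc}, with $u$ extended by zero, are local solutions in cylinders compactly contained in $\Omega\times(0,T)$.

For $|z|<s$ define
\[
e=\int_0^1(|u|^2+|\nabla u|^2)\,r\,dr,\qquad y=\int_0^sr^2h_+^3\,dr,\qquad q=\int_0^s(\Q+r^{1+\kappa}h_+^2)\,dr,
\]
and set
\begin{gather*}
G_s(t)=\int_{-s}^se\,dz+\int_{Z_s}r\tau^2,\qquad Y_s(t)=\int_{-s}^sy\,dz,\qquad S(t)=\sup_{|z|<s}y,\\
X(s,I)=\sup_IY_s+\int_I\int_{-s}^sq\,dz\,dt.
\end{gather*}
We will use the one-sided maximal inequality: for $G\ge0$ and $\Lambda>0$,
\begin{equation}\label{sun}
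\Big|\Big\{t_0\in I:\ \int_t^{t_0}G>\Lambda(t_0-t)\ \text{for some }t\in I,\ t<t_0\Big\}\Big|\le\frac1\Lambda\int_IG.
\end{equation}

\begin{lemma}[slice estimates]\label{slices}
If $s\le\frac14$ and a local solution satisfies \eqref{lower}, then
\begin{gather}
|u^r|\le e^{1/2},\qquad |u|\le Ce^{1/2}r^{-3\kappa},\label{s1}\\
\int_0^sr^{2-3b}h_+^3\,dr\le Cy^{1-b}\qquad(0\le b\le\tfrac13),\label{s2}\\
\int_IS^2\,dt\le C(1+s^{-2}|I|)X(s,I)^2,\label{s3}\\
y\le Cs^{2+\kappa}q+s^{-62/5}y^3.\label{s4}
\end{gather}
\end{lemma}

\pf We have $|u^r|^2\le\int_0^1(|\partial_ru^r|^2+|u^r/r|^2)\,r\,dr\le e$. The Cauchy--Schwarz inequality gives $|u|^2\le Ce(1+|\log r|)$. This proves \eqref{s1}. For \eqref{s2}, split the integral at $r=y^{1/3}$ and use $h_+\le C$ on the inner part.

Let $\Psi(h)=\int_0^h\sqrt{F''}$ and $\tilde y=\int_0^sr^2\Psi(h)^2dr$. Then $\tilde y\approx y$ and $|\tilde y_z|\le2(\tilde yq)^{1/2}$. Hence $S^2\le Cs^{-2}Y_s^2+CY_s\int q\,dz$, which gives \eqref{s3}.

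For \eqref{s4} we may assume $s^{2+\kappa}q\le y\le s^{31/5}$. Let
\[
m=r\tan\big(\tfrac12\min\{h_+,\tfrac\pi2\}\big)\approx rh_+.
\]
Where $0<h<\pi/2$ we have $m_r=(rh_r+\sin h)/(2\cos^2\frac h2)$, so $m^2|m_r|\le Cr^2h^{3/2}\Q^{1/2}$. Where $h\ge\pi/2$ we have $m^2|m_r|=r^2$ almost everywhere. Since $m=0$ at $r=0$,
\[
\sup_r\,(rh_+)^3\le C\big(y+s(yq)^{1/2}\big)\le Cs^{-\kappa/2}y\le Cs^{6.195}.
\]
Therefore $r^{1-\kappa}h_+\le C(rh_+)^{1-\kappa}\le Cs^{2+\kappa}$. Multiplying by $r^{1+\kappa}h_+^2$ and integrating gives $y\le Cs^{2+\kappa}q$. \qed

\begin{lemma}[local energy estimate]\label{step}
Let a local solution in $Z_s\times I$ satisfy \eqref{lower}, where $s\le\frac14$ and $I=[t_1,t_0]$. Let $0<\delta\le s/2$, and let $E$ be the measure of $\{\va<-\frac14\}$ in $Z_s\times I$. Then
\[
X(s-\delta,I)\le C\Big(Y_s(t_1)+\delta^{-2}\int_IY_s\,dt+E+\mathcal D\Big)
\]
holds with
\begin{itemize}
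\item[\rm(a)] $\mathcal D=\delta^{-1}\int_IG_s^{1/2}dt$;
\item[\rm(b)] $\mathcal D=\rho^{1/8}X^{1-\kappa}+\rho^{59/24}X^{2/3}$, where $X=X(s,I)$, for any $\rho\le1$ such that
\[
\rho\le4\delta,\qquad s\le\rho^{3/4},\qquad |I|\le\rho^2,\qquad \int_IG_s\,dt\le\rho^2.
\]
\end{itemize}
\end{lemma}

\pf Write $G=G_s$ and $Y=Y_s$. Take a standard product cutoff $\zeta(r,z)$, equal to $1$ on $Z_{s-\delta}$ and supported in $Z_s$. Since $r\ge\delta$ where $\zeta_r\ne0$, we have $r^2|\nabla^2\zeta|+r|\zeta_r|\le C\delta^{-2}r^2$.

Integrate \eqref{main} against $\zeta$. The fluxes are $O(r)$, so the axis contributes nothing. We obtain the stated inequality with the time integral of $|J_1|+|J_2|+|J_3|$ in place of $\mathcal D$, where
\[
J_1=\int\zeta ru^rF,\qquad J_2=\int r^2Fu\cdot\nabla\zeta,\qquad J_3=\int\zeta r^2\theta'u^rF'.
\]
By \eqref{s1} each term is at most $C\delta^{-1}G^{1/2}$ in absolute value. This proves (a).

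In case (b), \eqref{s3} gives $\int_IS^2\le CX^2$. From \eqref{s1}, \eqref{s2} and H\"older's inequality,
\begin{equation}\label{J23}
|J_2|\le C\delta^{-1}G^{1/2}Y^{1/2}S^{1/2-\kappa},\qquad |J_3|\le CsG^{1/2}Y^{1/2}S^{1/6}.
\end{equation}
The time integrals of these bounds are at most $C\rho^{1/2}X^{1-\kappa}$ and $Cs\rho^{11/6}X^{2/3}\le C\rho^{31/12}X^{2/3}$. Both are at most $C\mathcal D$.

To estimate $J_1$, we first remove the levels just below $h=\pi$, where $F''$ degenerates. For $0<\eta\le1$ define $F_\eta$ by $F_\eta(0)=0$ and $F_\eta'=F'\mathbf 1_{\{h\notin(\pi-\eta,\pi)\}}$. For $\eta>1$ let $F_\eta=0$. In both cases
\[
0\le F-F_\eta\le C\eta^{5/6}h_+^3,\qquad (F_\eta')^2\le C\eta^{-1}h_+^3F''.
\]
The stream function $\psi=\int_0^rr'u^3\,dr'$ satisfies $\psi_z=-ru^r$ and $|\psi|\le Ce^{1/2}r^{2-3\kappa}$. Thus
\[
J_1=\int\zeta ru^r(F-F_\eta)+\int\zeta\psi F_\eta'h_z+\int\zeta_z\psi F_\eta.
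\]
The last term obeys the bound for $J_2$ in \eqref{J23}. Put $D=\int q\,dz$. By \eqref{s2} with $b=\frac13$ and $b=2\kappa$, the first two terms are bounded by
\[
C\eta^{5/6}G^{1/2}Y^{1/2}S^{1/6}+C\eta^{-1/2}G^{1/2}S^{1/2-\kappa}D^{1/2}.
\]
If $G(t)=0$, then $J_1=0$. Otherwise choose $\eta=\rho^{3/4}G(t)^{1/2}$. The bound becomes
\[
C\rho^{5/8}G^{11/12}S^{1/6}Y^{1/2}+C\rho^{-3/8}G^{1/4}S^{1/2-\kappa}D^{1/2}.
\]
By H\"older's inequality, its time integral is at most
\[
C\rho^{5/8+11/6}X^{2/3}+C\rho^{-3/8+1/2}X^{1-\kappa}=C\mathcal D.
\]
This proves (b). \qed

The exponents were chosen so that, in case (b),
\begin{equation}\label{gain}
X\le\rho^\nu,\quad 0\le\nu\le\tfrac{29}4\qquad\Longrightarrow\qquad\mathcal D\le2\rho^{\nu+1/24}.
\end{equation}

We also need a pointwise estimate. Let $\x$ have distance $\bar r$ from the axis, let $\delta\le\bar r/2$, and let $D_\delta$ be the disk of radius $\delta$ about $\x$ in the $(r,z)$-plane. We have $\Delta\va\le|\tau|+1/(2r^2)$ and $\va\ge\pi-h_+$. So the mean value inequality on $B_\delta(\x)$ gives, with an absolute constant,
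\begin{equation}\label{mv}
\va(\x)\ge\pi-C\Big(\frac1{\delta^2\bar r^2}\int_{D_\delta}r^2h_+^3\Big)^{1/3}-C\frac{\delta^2}{\bar r^2}-C\delta^{1/2}\|\tau\|_{L^2(B_\delta(\x))}.
\end{equation}

The error $E$ accounts for further bubbles inside the outermost one. We control it by induction on their number.

\begin{theorem}\label{decay}
The following hold for every integer $N\ge0$ and all local solutions satisfying \eqref{lower}.
\begin{itemize}
\item[$(A_N)$] There is $s_0=s_0(\alpha,N)\in(0,\frac18]$ with this property. Suppose that $s\le s_0$, the solution is defined in $Z_s\times[-s^2,0]$, and
\begin{equation}\label{hyp}
X(s,[-s^2,0])\le s^{29/4},\qquad \int_t^0G_s\le|t|\quad\text{for all }t\in[-s^2,0].
\end{equation}
Then \eqref{hyp} also holds with $s/2$ in place of $s$. Consequently $Y_\sigma(0)\le(2\sigma)^{29/4}$ for all $\sigma\le s$.
\item[$(B_N)$] There is $\ve_N>0$ with this property. Suppose that the solution is defined in $Z_1\times[-1,0]$, and
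\[
|\{\va(t)<1\}\cap Z_1|\le\ve_N,\qquad \int_t^0G_1\le\ve_N|t|\qquad\text{for all }t\in[-1,0].
\]
Then $\va(\cdot,0)\ge-\frac14$ in $Z_{1/2}$.
\end{itemize}
\end{theorem}

\pf The statement $(B_0)$ is just \eqref{lower}. It suffices to prove two claims.

\medskip\noindent{\bf Claim 1.} {\it $(B_N)$ implies $(A_N)$.}

\medskip
Let $X=X(s,[-s^2,0])$ and $\sigma=s^{9/5}$, so that $X\le s^{1/20}\sigma^4$. We first estimate the measure $E$ of $\{\va<-\frac14\}$ in $Z_{3s/4}\times[-s^2/2,0]$.

Consider the region $r\ge\sigma/2$. Apply \eqref{mv} with $\delta$ a small fixed multiple of $\sigma$. For small $s$, it gives $\va\ge0$ there unless $\sigma G_s(t)\ge c$. Such times have measure at most $C\sigma s^2$. At any time, $\{\va<0,\ r\ge\sigma/2\}$ has area at most $4X/\sigma^2\le4\sigma^2$. So this region contributes at most $C\sigma^3s^2$ to $E$.

Cover the region $r<\sigma/2$, up to a null set, by cylinders $Z_{\sigma/2}(i\sigma)$, $i\in\mathbb Z$, with $Z_\sigma(i\sigma)\subset Z_s$. We have $h>1$ where $\va<1$. Splitting at $r=s^{1/60}\sigma$ therefore gives
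\[
|\{\va(t)<1\}\cap Z_\sigma(i\sigma)|\le2s^{1/60}\sigma^2+s^{-1/30}\sigma^{-2}X\le3s^{1/60}\sigma^2\le\ve_N\sigma^2.
\]
Let $G^i$ be the quantity $G_\sigma$ centered at $z=i\sigma$, so that $\sum_iG^i\le2G_s$. Rescale $Z_\sigma(i\sigma)$ to unit size. By \eqref{s1}, the quantity $G_1$ of the rescaled solution is
\[
\sigma\int_{Z_\sigma(i\sigma)}r\big(\sigma^{-2}|u|^2+|\nabla u|^2+\tau^2\big)\le C\sigma^{1-6\kappa}G^i.
\]
By $(B_N)$ and \eqref{sun}, $\va(t)\ge-\frac14$ in $Z_{\sigma/2}(i\sigma)$ for all $t\in[-s^2/2,0]$ outside a set of measure $C\sigma^{1-6\kappa}\int_{-s^2}^0G^i$. Summing over $i$, we get
\[
E\le C\sigma^{3-6\kappa}s^2=Cs^{7.292}\le Cs^{29/4+\kappa}.
\]

Next, \eqref{s3} gives $\iint y^3dz\,dt\le CX^3$. So by \eqref{s4},
\[
s^{-2}\int_{-s^2}^0Y_s\,dt\le Cs^\kappa X+Cs^{-72/5}X^3\le Cs^{29/4+\kappa}.
\]
In particular $Y_s(t_1)\le Cs^{29/4+\kappa}$ for some $t_1\in[-s^2/2,-s^2/4]$. Apply Lemma \ref{step}(b) in $Z_{3s/4}\times[t_1,0]$, with $\delta=s/4$ and $\rho=s$. By \eqref{gain},
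\[
X(s/2,[-s^2/4,0])\le Cs^{29/4+\kappa}\le(s/2)^{29/4}
\]
if $s_0$ is small. The second condition in \eqref{hyp} persists because $G_{s/2}\le G_s$.

\medskip\noindent{\bf Claim 2.} {\it $(A_N)$ implies $(B_{N+1})$.}

\medskip
Let $\va$ satisfy the hypotheses of $(B_{N+1})$ with a small constant $\ve$. We apply the preceding results to $\va+\pi$, which satisfies \eqref{lower}, and we take $\alpha=1$. Now $h=\theta-\va$ is at most $C$, and $h_+$ vanishes outside a set of area $\ve$.

Fix $|z_0|\le\frac12$ and use cylinders centered at $z_0$. Lemma \ref{step}(a), applied in $Z_{2s_0}(z_0)$ with $\delta=s_0$, gives $X(s_0,[-s_0^2,0])\le C\ve^{1/2}$. So \eqref{hyp} holds if $\ve$ is small. By $(A_N)$, for every $\x\in Z_{1/2}$ off the axis and $\delta\le\bar r/2$,
\[
\int_{D_\delta}r^2h_+^3(\cdot,0)\le C\min\{\bar r^{29/4},\ve\}\le C\bar r^4\ve^{13/29}.
\]
Also $\int_{Z_1}r\tau^2(\cdot,0)\le\ve$, by continuity in time. Use \eqref{mv} for $\va+\pi$ with $\delta=c\bar r$. Choosing first $c$ and then $\ve$ small gives $\va(\x,0)\ge-\frac14$. \qed

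\begin{corollary}\label{crit}
A local solution that satisfies \eqref{lower}, is continuous up to the axis and vanishes there cannot satisfy \eqref{hyp} for any $s\le s_0$.
\end{corollary}

\pf We have $h(\cdot,0)\ge1$ near the origin. So $Y_\sigma(0)\ge\frac23\sigma^4$ for small $\sigma$, which contradicts $(A_N)$. \qed

\section{Limits of global smooth solutions}

By an \emph{equilibrium} with anchoring angle $g$ we mean a bounded function $\Phi(r,z)$, smooth on $\overline\Omega\cap\{r>0\}$, such that $\tau(\Phi)=0$ and $\Phi|_{\partial\Omega}=g$ off the axis. It may be singular on the axis. Interior gradient estimates show that $r\nabla\Phi$ is locally bounded in $\Omega$. So $(0,\Phi)$ is a local solution in every cylinder compactly contained in $\Omega$.

\begin{lemma}\label{limit}
Suppose that a swirl-free solution with anchoring angle $g$ has $T=\infty$ and satisfies \eqref{lower}. Then $\va(t_n)\to\Phi$ in $L^2$ for some $t_n\to\infty$ and some equilibrium $\Phi$ with anchoring angle $g$. Moreover, for every $\alpha\in(0,1]$ there is $s_1=s_1(\alpha,N)>0$ such that
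\begin{equation}\label{obstruction}
\int_{Z_{2s}(z_0)}r^2(\pi+\theta-\Phi)_+^3\ge s^{24}\qquad\text{whenever }s\le s_1\text{ and }\overline{Z_{2s}(z_0)}\subset\Omega.
\end{equation}
\end{lemma}

\pf By \eqref{energy} and Poincar\'e's inequality, $\|u\|_{H^1}^2+\|\tau\|_{L^2}^2$ is integrable on $(0,\infty)$. Also $\va$ is bounded in $H^1\cap L^\infty$. Choose $t_n\to\infty$ so that $\|\tau(t_n)\|_{L^2}\to0$ and $\va(t_n)$ converges weakly in $H^1$. By elliptic regularity the limit $\Phi$ is an equilibrium. By \eqref{angle}, $\int_{t_n}^{t_n+1}\|\va_t\|_{L^1}dt\to0$. So $\va(t)\to\Phi$ in $L^1$, uniformly for $t\in[t_n,t_n+1]$.

Suppose that \eqref{obstruction} fails, with $z_0=0$ and $s\le s_0$. For large $n$ we then have $Y_{2s}\le s^{24}$ on $[t_n,t_n+1]$. At these times
\[
|\{\va<-\tfrac14\}\cap Z_{2s}|\le\int(3y)^{1/3}dz\le Cs^8.
\]
By \eqref{sun}, there is $t_0\in[t_n+\frac12,t_n+1]$ with $\int_t^{t_0}G_{2s}\le t_0-t$ for all $t\in[t_n,t_0]$. Lemma \ref{step}(a) gives $X(s,[t_0-s^2,t_0])\le Cs^8+o(1)$ as $n\to\infty$. If $s_1$ is small, this contradicts Corollary \ref{crit}. \qed

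\begin{lemma}\label{static}
Let $\Phi$ be an equilibrium with anchoring angle $g$. Suppose that $\theta\le\frac14$ in $\Omega$, and let $h=\pi+\theta-\Phi$.
\begin{itemize}
\item[\rm(a)] If $\Phi\ge0$, and $g\ge\pi+\theta$ on $\partial\Omega\cap\{r\ge\delta\}$, then $\int_\Omega r^2h_+^3\le C(\alpha,\Omega)\delta$.
\item[\rm(b)] If $k\in\mathbb Z$ and $g\ge k\pi+\theta$ on $\partial\Omega$, then $\Phi\ge k\pi+\theta$.
\item[\rm(c)] Suppose that $\Phi\ge0$, that $\{r\le R,\ |z-z_0|\le\ve\}\subset\Omega$ with $R\le1$, and that $\Phi(R,z)\ge\pi+\theta(R)$ for $|z-z_0|\le\ve$. Then
\[
\int_{\{r<R,\ |z-z_0|<\ve/2\}}r^2h_+^3\le C(\alpha,\ve)R^{25}.
\]
\end{itemize}
\end{lemma}

\pf Let $\Phi\ge0$. Integrating \eqref{main} over a region $U$ against a smooth $\zeta\ge0$ gives
\begin{equation}\label{stat}
\int_U\zeta r^{1+\kappa}h_+^2\le C(\alpha)\int_Uh_+^3\big(r^2|\nabla^2\zeta|+r|\zeta_r|\big),
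\end{equation}
provided the boundary terms vanish. They vanish wherever $h\le0$, and also on compact parts of the axis in $\Omega$.

For (a), take $U=\Omega$ and a cutoff $\zeta(r)$ equal to $0$ for $r\le\delta$ and to $1$ for $r\ge2\delta$. The right side of \eqref{stat} is $O(\delta)$, and so is the integral of $r^2h_+^3$ over $r\le2\delta$.

For (b), suppose that $\Phi\ge(j-1)\pi$ with $j\le k$. Apply the argument for (a) to $\Phi-(j-1)\pi$ and let $\delta\to0$. This gives $\Phi\ge j\pi+\theta$. Since $\Phi$ is bounded, (b) follows by induction.

For (c), take the tube as $U$ and let $\zeta=\zeta(z)$. Since $r^2h_+^3\le CR^{1-\kappa}r^{1+\kappa}h_+^2$, we get
\[
\int_U\zeta r^2h_+^3\le CR^{1-\kappa}\int_U|\zeta''|r^2h_+^3.
\]
Iterate this with thirty nested cutoffs. \qed

\section{Finite time singularity in a pipe and proof of Theorem \ref{pipe}}

Let $|g|>\pi$. Changing the sign of $\va$, we may assume $g>\pi$. Choose $\alpha$ so small that $\theta\le\frac14$ in $\Omega$ and $g\ge\pi+\theta$. By Lemma \ref{static}(b), every equilibrium satisfies $\Phi\ge\pi+\theta$. This violates \eqref{obstruction}, so $T<\infty$.

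Now let $g\equiv b$ with $|b|\le\pi$. The theorem of Chang--Ding \cite{cd} states that the corotational heat flow on the disk is globally smooth if $\va_0(0)=0$ and $|\va_0|\le\pi$. Take $\va_0=br/r_0$. The resulting $\va(r,t)$, with $u=0$ and $P=-\lambda\int_0^r\tau\va_r\,dr$, is a global solution of \eqref{lc}--\eqref{ibc}.

The next lemma completes the proof. It uses the classical vorticity estimate of Ladyzhenskaya and Ukhovskii--Yudovich \cite{uy}.

\begin{lemma}
If a swirl-free solution in a pipe has $T<\infty$, then $\nabla d$ is unbounded as $t\uparrow T$.
\end{lemma}

\pf Suppose that $\nabla d$ is bounded. Scale so that $r_0=1$, and take time norms over $(T/2,T)$. By \eqref{energy}, $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $d\in L^2_tH^2_x$.

On $A=\{r>\frac14\}$, axisymmetric functions satisfy the two dimensional inequality $\|v\|_{L^4(A)}^2\le C\|v\|_{L^2}\|v\|_{H^1}$. Hence $M(t)=1+\|u\|_{L^4(A)}^4$ is integrable. Let $\chi(r)$ be a cutoff equal to $1$ for $r\le\frac12$ and to $0$ for $r\ge\frac34$. If $|w|$ is axisymmetric, the same inequality gives
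\begin{equation}\label{transport}
\int\chi|\nabla\chi||u||w|^2d\x\le\ve\|\chi w\|_{H^1}^2+C_\ve M\|\chi w\|_{L^2}^2+C\|w\|_{L^2(A)}^2.
\end{equation}

First take $w=\Delta d$. It solves
\[
w_t+u\cdot\nabla w-\Delta w=\partial_j\big[\partial_j(|\nabla d|^2d)-(\partial_ju_i+\partial_iu_j)\partial_id\big],
\]
and the bracket belongs to $L^2_{t,x}$. Test with $\chi^2w$, and use \eqref{transport} and Gronwall's inequality. This gives $\chi\Delta d\in L^2_tH^1_x$.

It follows that $\chi\tau(\cos\va\,\e^r-\sin\va\,\e^3)\in L^2_tH^1_x$. Its angular derivative controls $\chi\tau\cos\va/r$. Also $|\sin\va|/r\le|\nabla d|$. So $\chi\tau/r\in L^2_{t,x}$, and the force $f=-\lambda\tau\nabla\va$ satisfies $\chi f/r\in L^2_{t,x}$.

Next take $w=(\partial_zu^r-\partial_ru^3)/r$. It solves
\[
w_t+u\cdot\nabla w-\mu\big(\Delta+\tfrac2r\partial_r\big)w=\tfrac1r(\partial_zf^r-\partial_rf^3).
\]
Test with $\chi^2w$ again. The term $\frac2r\partial_r$ gives an axis term of favorable sign and an error $C\|w\|_{L^2(A)}^2$. Since $f=0$ on the axis, the right side contributes at most $\int r^{-1}|f||\nabla(\chi^2w)|\,d\x$. By \eqref{transport} and Gronwall's inequality, $\chi w\in L^\infty_tL^2_x$. The interior div--curl estimate now gives $u\in L^\infty_tL^6(\{r<\frac14\})$.

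Treating $A$ and its complement separately, we obtain
\[
\|u\cdot\nabla u\|_{L^2}^2\le CM^{1/2}\|\nabla u\|_{L^2}\|u\|_{H^2}.
\]
Since $f\in L^2_{t,x}$, testing \eqref{lc}$_1$ with the Stokes operator applied to $u$ gives $u\in L^\infty_tH^1_x$. Then $u$ and $d_t-\Delta d$ lie in $L^\infty_tL^6_x$. These bounds are subcritical, so the usual linear estimates for the heat and Stokes equations bound all derivatives up to time $T$. The solution extends beyond $T$, a contradiction. \qed

\section{General domains and proofs of Theorems \ref{large} and \ref{sharp}}

\noindent{\bf Proof of Theorem \ref{large}.}\quad
Let $H$ be the harmonic function in $\Omega$ with boundary values $g$. An axisymmetric harmonic function that vanishes on a segment of the axis vanishes identically, as its Taylor expansion in $r$ shows. So, after a translation and possibly a change of sign, $H\ge2a>0$ on a cylinder $Z_R$ compactly contained in $\Omega$.

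Suppose that a global solution has anchoring angle $\beta g$, with $\beta$ large. Let $\Phi$ be given by Lemma \ref{limit}. In this proof, constants depend only on $\Omega$ and $g$. Lemma \ref{static}(b), applied to $\pm\Phi$, gives $|\Phi|\le C\beta$.

Put $L=\log(r_1/r)$, where $r_1>\sup_\Omega r$. The function $w=C_1\sqrt\beta\,L-L^2/4$ satisfies
\[
-\Delta w=\frac1{2r^2}\ge|\Delta(\Phi-\beta H)|.
\]
For a suitable $C_1$, it dominates $|\Phi-\beta H|$ on the boundary of $\Omega\cap\{L<\sqrt\beta\}$, and hence inside. It follows that
\[
\Phi\ge a\beta\ge2\pi+1\qquad\text{in }Z_R\cap\{r\ge r_1\exp(-c\sqrt\beta)\}.
\]

Let $\sigma=\beta^{-2}$. For every integer $k\le2$ and every $Z_\sigma(z_0)\subset Z_R$, the set $\{\Phi-k\pi<1\}\cap Z_\sigma(z_0)$ has area at most $2\sigma r_1\exp(-c\sqrt\beta)\le\ve_1\sigma^2$. We apply $(B_1)$, rescaled, to $\Phi-k\pi$; here $u=0$ and $\tau=0$. It shows that if $\Phi\ge(k-1)\pi-\frac14$ on $\{r<R,\ |z|<l\}$, with $l\le R$, then $\Phi\ge k\pi-\frac14$ on $\{r<R,\ |z|<l-\sigma\}$.

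After $O(\beta)$ such steps we have lost only $O(\beta^{-1})$ in length. So $\Phi\ge2\pi-\frac14$ in $Z_{R/2}$, which contradicts \eqref{obstruction}. \qed

\noindent{\bf Proof of Theorem \ref{sharp}.}\quad
Regard $r$ as the radial variable of $\R^4$. Then $\Omega$ corresponds to a smooth five dimensional domain $\Omega_5$, and
\[
\tau(rv)=r\big(\Delta_5v+\mathcal N(r,v)\big),\qquad \mathcal N(r,v)=\frac{2rv-\sin2rv}{2r^3}.
\]
The function $\mathcal N$ is smooth in $(r^2,v)$, nondecreasing in $v$, and zero at $v=0$. For $\beta>0$, define $v_0=0$ and
\[
-\Delta_5v_{j+1}=\mathcal N(r,v_j)\ \text{ in }\Omega_5,\qquad v_{j+1}=\beta g/r\ \text{ on }\partial\Omega_5.
\]
This sequence is nondecreasing. If it is uniformly bounded, its limit $v$ is smooth, and $\va=rv$ gives a harmonic extension of $\beta g$.

The functions $\bar v_c=\frac2r\arctan\frac rc\le\frac2c$ are smooth solutions of $-\Delta_5v=\mathcal N(r,v)$. If $\beta\max g<\pi$, then $\bar v_c\ge\beta g/r$ on the boundary for small $c$, and $v_j\le\bar v_c$ by induction. So $\beta g$ has a harmonic extension in this case (compare \cite{zhang}).

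\medskip\noindent{\bf Claim 3.} {\it If some swirl-free solution with anchoring angle $g$ is global, then $\beta g$ has a harmonic extension for every $\beta\in(0,1)$.}

\medskip
Let $\Phi$ be given by Lemma \ref{limit}. Choose $\alpha$ so small that $\theta\le\frac14$ in $\Omega$, and that $\theta\le g$ and $2\alpha\le(1-\beta)g/r$ on $\partial\Omega$. By Lemma \ref{static}(b), $\Phi\ge0$.

The minimum principle in $\Omega_5$ applies to functions that are bounded below and superharmonic off the axis, as one sees by adding a small multiple of $r^{-2}$. Hence $\Phi/r\ge H_5$, where $H_5$ is harmonic in $\Omega_5$ with boundary values $g/r$.

If $\Omega$ is a bounded convex domain, put the origin on the axis in $\Omega$. Take $\sigma<1$ close to $1$, and then $\ve>0$ small. The maps $\x\mapsto\sigma\x+\xi\e^3$, $|\xi|\le\ve$, send $\overline\Omega$ into a fixed compact subset of $\Omega$. In a pipe, take $\sigma=1$. In both cases the functions
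\[
w_\xi(r,z)=\Phi(\sigma r,\sigma z+\xi)/r,\qquad|\xi|\le\ve,
\]
solve $-\Delta_5w=\mathcal N(r,w)$ off the axis. By the uniform continuity of $H_5$, we may arrange that $w_\xi\ge\beta g/r+\alpha$ on the boundary. By induction,
\begin{equation}\label{slide}
v_j\le w_\xi-\alpha\qquad\text{for }j\ge1,\ |\xi|\le\ve.
\end{equation}

Fix a small $R$ and put $R'=R/\sigma$. Let $(R',z)\in\overline\Omega$. Then $\Phi(R,\sigma z+\xi)<\pi+\alpha R^{1+\kappa}$ for some $|\xi|\le\ve$. Otherwise Lemma \ref{static}(c) and \eqref{obstruction} would give $(R/2)^{24}\le C(\alpha,\ve)R^{25}$. So by \eqref{slide},
\[
R'v_j(R',z)\le\pi+\alpha R^{1+\kappa}-\alpha R<\pi,
\]
uniformly in $j$ and $z$. For small $R$ we also have $\beta g<\pi$ on $\partial\Omega\cap\{r\le R'\}$.

Hence, for some $c>0$ and all $j$, $v_j\le\bar v_c$ on the boundary of $\Omega_5\cap\{r<R'\}$. By induction this holds inside as well. For $r\ge R'$, \eqref{slide} gives $v_j\le\sup\Phi/R'$. The sequence is uniformly bounded, and Claim 3 follows.

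\medskip\noindent{\bf Claim 4.} {\it For each $\ve>0$ there is $\delta=\delta(\ve,\Omega)>0$ with this property. If $g/r>0$ on $\partial\Omega$ and $g\ge\pi+\ve$ on $\partial\Omega\cap\{r\ge\delta\}$, then $g$ has no harmonic extension.}

\medskip
By Lemma \ref{static}(b), the angle $\Phi$ of a harmonic extension is nonnegative. It gives a stationary solution, so \eqref{obstruction} holds with $N=0$. Choose $\alpha$ so that $\theta\le\min\{\ve,\frac14\}$ in $\Omega$. Fix a cylinder as in \eqref{obstruction}, with $s\le s_1(\alpha,0)$. Lemma \ref{static}(a) gives $s^{24}\le C(\alpha,\Omega)\delta$, which is false for small $\delta$.

\medskip
Let $\beta_*$ be the supremum of those $\beta$ for which $\beta g$ has a harmonic extension. We have shown that $\beta_*\ge\pi/\max g$, and Claim 4 gives $\beta_*<\infty$. Claim 3, applied to multiples of $g$, gives both (i) and (ii). Finally, an angle as in Claim 4 with $\max g=\pi+\ve$ has $\beta_*\le1$, by (i). So the infimum of $\beta_*\max g$ is $\pi$. \qed

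\section{Finite time singularity for small energy and proof of Theorem \ref{small}}

We use a long thin tube that carries a bubble and an antibubble. Its energy is nearly minimal, so little of it can be passed to the fluid.

Let $\x_0=0$. Fix $0<a\le\ve/200$ such that the segment $|z|\le2a$ of the axis is embedded in $\Omega$. Take $\alpha=1$. Let $R$ be small and put $\ell=R^{4/3}$. A further parameter $\sigma$ will be small depending on $R$. Constants in this section are independent of $R$ and $\sigma$.

There is $\phi\in C_c^\infty(0,\infty)$ such that $0\le\phi\le\pi+2R$ and
\[
\phi=\pi+r\ \text{ on }[\ell^3,R],\qquad \phi=\pi\ \text{ on }[1,R^{-2}],\qquad
\pi\int_0^\infty\Big(\phi_r^2+\frac{\sin^2\phi}{r^2}\Big)r\,dr\le8\pi+CR^2.
\]
Indeed, this energy equals $4\pi$ for $2\arctan r$, and it is invariant under $r\mapsto cr$ and $r\mapsto1/r$. Two truncated bubbles therefore give a profile equal to $\pi$ on $[\ell^3/2,R^{-2}]$, with energy at most $8\pi+R^2$. Add to it $r$ times a cutoff supported in $[\ell^3/2,2R]$.

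Let $0\le\chi\le1$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define
\[
\va_0(r,z)=\phi(r/\sigma)\,\chi\big((|z|-a)/\sigma\big).
\]
The energy of the two ends tends to zero with $\sigma$. So for small $\sigma$,
\begin{equation}\label{upperE}
\frac12\int_\Omega|\nabla d_0|^2d\x\le16\pi a+CR^2.
\end{equation}
Thus $\va_0$ has the required support, range and energy. It remains to show that $T\le\sigma^2$. Suppose not.

\medskip\noindent{\bf Claim 5.} {\it For $0\le t\le\sigma^2$,}
\[
\|u(t)-u_0\|_{L^2}^2+\int_0^t\big(\|\nabla u\|_{L^2}^2+\|\tau\|_{L^2}^2\big)\le CR^2.
\]

On $A=\{\sigma<r<\sigma R^{-2},\ |z|<a\}$ we initially have $\cos\va=-1$. By \eqref{angle} and \eqref{energy},
\[
\int_A(1+\cos\va(t))\,d\x\le\int_0^t\!\!\int_A(|u||\nabla\va|+|\tau|)\,d\x\,dt\le C\sigma^2R^{-2}.
\]
Let $m(z)$ be the infimum of $1+\cos\va(t)$ on the slice of $A$ at height $z$. These annuli have area at least $\sigma^2R^{-4}$, so $\int_{-a}^am\,dz\le CR^2$.

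We have $\frac12|\nabla d|^2\ge|\partial_r\cos\va|/r$, and $\cos\va=1$ both on the axis and on $\partial\Omega$. Hence
\begin{equation}\label{lowerE}
\frac12\int_\Omega|\nabla d(t)|^2d\x\ge\int_{-a}^a4\pi(2-m)\,dz\ge16\pi a-CR^2.
\end{equation}
Testing \eqref{lc}$_1$ with $u_0$ gives $|\int(u(t)-u_0)\cdot u_0\,d\x|\le C\sigma$. So
\[
\|u(t)\|_{L^2}^2\ge\|u_0\|_{L^2}^2+\|u(t)-u_0\|_{L^2}^2-C\sigma.
\]
Insert this, \eqref{upperE} and \eqref{lowerE} into \eqref{energy}. Claim 5 follows if $\sigma\le R^2$.

\medskip
Now pass to the rescaled solution $\sigma u(\sigma\x,\sigma^2t)$, $\va(\sigma\x,\sigma^2t)$. By Claim 5 and the boundedness of $u_0$, it satisfies
\[
\int_0^1\!\!\int_{\{r<1,\ |z|<a/\sigma\}}(|u|^2+|\nabla u|^2+\tau^2)\,d\x\,dt\le CR^2/\sigma.
\]
The segment $|z|<a/\sigma$ contains $\lfloor a/(\sigma R)\rfloor$ disjoint intervals of length $2R$. Centering the coordinates at a suitable one, we get
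\begin{equation}\label{smallG}
\int_0^1G_R\,dt\le CR^3=C\ell^{9/4}\le\ell^2/4.
\end{equation}
Since $\va_0\ge0$, \eqref{lower} holds with $N=0$. So $E=0$ in Lemma \ref{step}. Initially $h\le0$ for $\ell^3\le r\le R$, which gives $Y_R(0)\le C\ell^9$. Choose a small $t_1>0$ with $Y_R(t_1)\le\ell^8$. Put $I=[t_1,t_1+\ell^2]$ and $\delta=R/2000$, and note that $\delta^{-2}|I|\le C\ell^{1/2}$.

For small $R$, Lemma \ref{step}(a) gives $X(R-\delta,I)\le1$. Suppose that $X(s,I)\le\ell^\nu$, with $R/2\le s\le R$ and $0\le\nu\le29/4$. Then Lemma \ref{step}(b) with $\rho=\ell$, together with \eqref{gain}, gives
\[
X(s-\delta,I)\le C\big(\ell^8+\ell^{\nu+1/2}+\ell^{\nu+1/24}\big)\le\ell^{\nu+\kappa}.
\]
After $726$ such steps,
\[
X(R/2,I)\le\ell^{29/4+\kappa}\le(\ell/2)^{29/4}.
\]
By \eqref{sun} and \eqref{smallG}, there is $t_0\in[t_1+\ell^2/4,\,t_1+\ell^2]$ with $\int_t^{t_0}G_R\le t_0-t$ for all $t\in[t_1,t_0]$. After translating $t_0$ to $0$, \eqref{hyp} holds with $s=\ell/2$. For small $R$ this contradicts Corollary \ref{crit}. Hence $T\le\sigma^2\le\ve$, and Theorem \ref{small} is proved. \qed

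\end{document}
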